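\documentclass[11pt,letterpaper]{article}
\usepackage[left=1.15in,right=1.15in,top=.85in,bottom=.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HS}{\mathrm{HS}}
\title{Explicit counterexamples to the Berger--Coburn conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Looi showed that the heat transform of the symbol at time $1/4$ decides neither the boundedness nor the compactness of a Toeplitz operator on Bargmann--Fock space. We give a short proof of the whole of Looi's theorem, in every dimension. The three symbols are explicit series of modulated Gaussians and have at most exponential growth. One Gaussian integral computes their heat transforms and shows that all the matrix coefficients we need are positive, so the terms of the series cannot cancel. The proof uses no Weyl calculus, no recursive choice of centers, and no category argument.
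\end{abstract}

\section{Introduction}
A Toeplitz operator on Bargmann--Fock space can be bounded although its symbol is not, and one would like to detect this by smoothing the symbol. Berger and Coburn~\cite{BC94} conjectured that the right smoothing is heat flow for time $\tfrac14$. Bauer, Coburn, and Isralowitz~\cite{BCI} made the analogous conjecture for compactness. Looi~\cite{Looi} refuted both implications of both conjectures. Here we reprove that result with symbols that can be written down and checked by hand.

Let $n\ge1$, let $dv$ be Lebesgue measure on $\C^n$, and put $d\mu=(2\pi)^{-n}e^{-|z|^2/2}\,dv$. The Fock space $F^2$ consists of the entire functions in $L^2(d\mu)$, and $P$ denotes the orthogonal projection onto it. Its normalized reproducing kernels satisfy
\begin{equation}\label{eq:kernel}
 k_a(z)=e^{z\cdot\overline a/2-|a|^2/4},\qquad (f,k_a)=e^{-|a|^2/4}f(a)\quad(f\in F^2).
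\end{equation}
A measurable function $g$ is \emph{admissible} if $gk_a\in L^2(d\mu)$ for all $a\in\C^n$. The Toeplitz operator $T_gf=P(gf)$ is then densely defined on its natural domain $\{f\in F^2:gf\in L^2(d\mu)\}$. The heat transforms of $g$ are
\[
 g^{(t)}(w)=(4\pi t)^{-n}\int_{\C^n}g(z)e^{-|z-w|^2/(4t)}\,dv(z),
\]
and, as in~\cite{Looi}, $g^{(1/4)}$ is called the \emph{endpoint} heat transform. The two conjectures say that $T_g$ has a bounded extension exactly when $g^{(1/4)}$ is bounded, and a compact extension exactly when $g^{(1/4)}$ lies in $C_0(\C^n)$, the space of continuous functions tending to zero at infinity.

\begin{theorem}[Looi {\cite[Theorem~1.1]{Looi}}]\label{thm:main}
In each dimension $n\ge1$ there exist smooth admissible symbols $g,h,g_0:\C^n\to\R$ with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item $T_g$ has a self-adjoint Hilbert--Schmidt extension, while $g^{(1/4)}$ is nonnegative and unbounded.
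\item $h^{(1/4)}\in C_0(\C^n)$, while $\sup_{a\in\C^n}\|T_hk_a\|=\infty$. Thus $T_h$ has no bounded extension.
\item $T_{g_0}$ has a self-adjoint Hilbert--Schmidt extension, while $g_0^{(1/4)}$ is nonnegative and bounded and does not tend to zero at infinity.
\end{enumerate}
\end{theorem}

Our symbols are as follows. Write $z_1=x+iy$ for the first coordinate of $z$, and identify a real number $p$ with $(p,0,\dots,0)\in\C^n$. The \emph{packet} with center $p\in\R$ and frequency $\omega\in\R$ is
\begin{equation}\label{eq:packet}
 \varphi_{p,\omega}(z)=2^ne^{\omega^2/2}\,e^{-|z-p|^2}\cos(2\omega y).
\end{equation}
With the blocks $\psi_N=2^{-N}\sum_{r=0}^N\binom Nr\varphi_{N^2,\,N-2r}$, we take
\begin{equation}\label{eq:symbols}
 g=\sum_{m\ge1}m\,\psi_{2^m},\qquad
 h=\sum_{m\ge1}m^{-1/4}\sum_{r=1}^m\varphi_{m^2+r,\,2r},\qquad
 g_0=\sum_{m\ge1}\psi_{2^m}.
\end{equation}
The proof also shows that all three are $O(e^{3|z|})$.

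\subsection*{Earlier work on the endpoint problem}
Berger and Coburn~\cite{BC94} proved that $\|T_g\|$ controls $\|g^{(t)}\|_\infty$ when $\tfrac14<t<1$ and is controlled by it when $0<t<\tfrac14$. Other proofs are in~\cite{BF,DM}. The conjecture concerns the one time left between these ranges. It is true for nonnegative symbols~\cite{BC94}, for symbols in $\mathrm{BMO}^1$~\cite{BCI}, and, under suitable hypotheses, for exponentials of quadratic polynomials~\cite{CHS,Xiong}.

We know of two earlier routes to counterexamples. Looi~\cite{Looi} passes to Weyl operators through the Bargmann transform, and obtains blocks by running the heat flow backwards on functions with compact Fourier support. For (ii) these functions are Fourier truncations of cross Wigner transforms. The blocks are then moved to centers chosen recursively, so that the sum is admissible and different blocks interact weakly. Virtanen~\cite[Theorem~1.1]{Virtanen} applies the Baire and closed graph theorems in Fr\'echet spaces of symbols, together with the density of Toeplitz operators in the trace class. That argument refutes both implications, and in (i) it places $T_g$ in every Schatten class of exponent greater than one. It gives no explicit symbols, and its statement does not include the smoothness, the nonnegativity, or part (iii) above.

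\subsection*{Idea of the proof}
The underlying mechanisms are Looi's. In (i) and (iii), a narrow nonnegative peak of the endpoint heat transform costs little Hilbert--Schmidt norm. In (ii), an operator can send one kernel to a sum of $m$ nearly orthogonal vectors while its endpoint heat transform stays bounded independently of $m$. Modulated Gaussians also appear in~\cite{Looi2}, where they serve to prescribe the times at which a heat transform is bounded.

Two properties of the packets \eqref{eq:packet} shorten the argument. First, a packet of frequency $\omega$ has height $2^ne^{\omega^2/2}$. Placing it at distance at least $\omega^2/4$ from the origin puts the whole series under one exponential, and dominated convergence then justifies every termwise operation. Second, every packet has positive matrix coefficients between kernels centered on the real axis. For a lower bound on $T_h$ we may therefore discard the unwanted packets without estimating them.

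Below, $C$ denotes constants depending only on $n$. We use several times the elementary bound
\begin{equation}\label{eq:theta}
 \sup_{x\in\R}\sum_{p\in\Z}e^{-\alpha(x-p)^2}<\infty\qquad(\alpha>0).
\end{equation}

\section{The Hilbert--Schmidt counterexample}

\subsection*{The Hilbert--Schmidt norm}
The following identity is the Toeplitz form of a classical fact about Weyl operators~\cite{Pool}; see~\cite[Theorem~1.3]{Virtanen} for general admissible symbols. We derive it from the standard expression of a Toeplitz operator as an integral of rank one projections.

\begin{lemma}\label{lem:HS}
If $F$ is a real Schwartz function on $\C^n$, then $T_F$ is self-adjoint and
\[
 \|T_F\|_{\HS}^2=(2\pi)^{-n}\int_{\C^n}|F^{(1/4)}|^2\,dv.
\]
\end{lemma}

\begin{proof}
Self-adjointness holds because $F$ is real and bounded. Let $\Pi_zf=(f,k_z)k_z$. Then $T_F=(2\pi)^{-n}\int F(z)\Pi_z\,dv(z)$: the integral converges absolutely in Hilbert--Schmidt norm, and by \eqref{eq:kernel} the two sides have the same matrix coefficients. Since $\operatorname{tr}(\Pi_z\Pi_w)=|(k_z,k_w)|^2=e^{-|z-w|^2/2}$,
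\[
 \|T_F\|_{\HS}^2=(2\pi)^{-2n}\iint F(z)F(w)e^{-|z-w|^2/2}\,dv(z)\,dv(w)
 =(2\pi)^{-n}\int F\,F^{(1/2)}\,dv.
\]
The last integral equals $\int|F^{(1/4)}|^2\,dv$, as heat flow is a self-adjoint semigroup on $L^2(dv)$.
\end{proof}

\subsection*{Gaussian packets}
Put $\kappa=\tfrac12(2/3)^n$.

\begin{lemma}\label{lem:packet}
For all real $p,\omega,q,s$,
\begin{align}
 \varphi_{p,\omega}^{(1/4)}(z)&=e^{-|z-p|^2/2}\cos(\omega y),\label{eq:heat}\\
 (T_{\varphi_{p,\omega}}k_{q-s},k_{q+s})
 &=\kappa\,e^{-(q-p)^2/3}\Big(e^{-(\omega-2s)^2/6}+e^{-(\omega+2s)^2/6}\Big).\label{eq:matrix}
\end{align}
In particular, \eqref{eq:matrix} is always positive, and it is at least $\kappa$ when $p=q$ and $\omega=2s$.
\end{lemma}

\begin{proof}
For $\tau>0$, $\eta\in\R$ and $w\in\C^n$, completing the square gives
\[
 \int_{\C^n}e^{-|z-p|^2-\tau|z-w|^2+i\eta y}\,dv(z)
 =\Big(\frac{\pi}{1+\tau}\Big)^n
 \exp\Big(\frac{-\tau|w-p|^2-\eta^2/4+i\tau\eta\operatorname{Im}w_1}{1+\tau}\Big).
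\]
The real part of this formula with $\tau=1$ and $\eta=2\omega$ yields \eqref{eq:heat}. Next, by \eqref{eq:kernel},
\[
 k_{q-s}(z)\,\overline{k_{q+s}(z)}\,d\mu(z)=(2\pi)^{-n}e^{-s^2/2}\,e^{-|z-q|^2/2-isy}\,dv(z).
\]
So \eqref{eq:matrix} follows from the same formula with $\tau=\tfrac12$, $w=q$ and $\eta=\pm2\omega-s$, because
\[
 \frac{\omega^2}2-\frac{s^2}2-\frac{(\pm2\omega-s)^2}6=-\frac{(\omega\mp2s)^2}6.\qedhere
\]
\end{proof}

\subsection*{Summing the packets}
Each series in \eqref{eq:symbols} is a sum of packets with positive coefficients and positive integer centers. The packets centered at $p$ have $\omega^2\le4p$, and their coefficients add up to at most $p$. Indeed, $\psi_{2^m}$ is a convex combination of packets with $p=4^m$ and $|\omega|\le2^m$. In $h$ the centers $m^2+r$ are distinct, and $(2r)^2\le4m^2$. Nothing else about the series is needed for the next lemma.

\begin{lemma}\label{lem:sum}
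Let $G$ be one of $g,h,g_0$. Then $G$ is smooth, real and admissible, and $|G(z)|\le Ce^{3x}$. Both $G^{(1/4)}$ and $(T_Gf,k_b)$, for $f$ in the natural domain of $T_G$ and $b\in\C^n$, may be computed term by term.
\end{lemma}

\begin{proof}
Since $p\le e^p$, the absolute values of the terms of $G$ add up to at most
\[
 2^n\sum_{p\ge1}e^{3p-(x-p)^2}=2^ne^{3x+9/4}\sum_{p\ge1}e^{-(x+3/2-p)^2}\le Ce^{3x},
\]
by \eqref{eq:theta}. On a compact set, taking $\ell$ derivatives multiplies the bound for the terms centered at $p$ by $O(p^\ell)$. Every differentiated series therefore converges locally uniformly, and $G$ is smooth. As $e^{3x}k_b\in L^2(d\mu)$, the symbol $G$ is admissible, and $e^{3x}|fk_b|\in L^1(d\mu)$ for each $f\in F^2$. The function $e^{3x}$ is also integrable against the heat kernel. Hence dominated convergence applies to $(T_Gf,k_b)=\int Gf\,\overline{k_b}\,d\mu$ and to $G^{(1/4)}$.
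\end{proof}

\subsection*{The first symbol}
\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(i)}]
By \eqref{eq:heat} and the binomial theorem,
\begin{equation}\label{eq:block}
 \psi_N^{(1/4)}(z)=e^{-|z-N^2|^2/2}(\cos y)^N.
\end{equation}
Lemma~\ref{lem:sum} now gives
\[
 g^{(1/4)}(z)=\sum_{m\ge1}m\,e^{-|z-4^m|^2/2}(\cos y)^{2^m}.
\]
The terms are continuous and nonnegative, and the $m$th equals $m$ at $z=4^m$. Thus $g^{(1/4)}\ge0$ and $g^{(1/4)}\notin L^\infty$.

For the operator, apply Lemma~\ref{lem:HS} to \eqref{eq:block} and split the $y$-axis into intervals of length $\pi$. By \eqref{eq:theta} and the inequality $\cos y\le e^{-y^2/2}$ on $[-\pi/2,\pi/2]$,
\[
 \|T_{\psi_N}\|_{\HS}^2=C\int_\R e^{-y^2}(\cos y)^{2N}\,dy
 \le C\int_{-\pi/2}^{\pi/2}e^{-Ny^2}\,dy\le CN^{-1/2}.
\]
Since $\sum_m m2^{-m/4}<\infty$, the series $X=\sum_m mT_{\psi_{2^m}}$ converges to a self-adjoint Hilbert--Schmidt operator. If $f$ is in the natural domain of $T_g$, Lemma~\ref{lem:sum} gives $(T_gf,k_b)=(Xf,k_b)$ for all $b\in\C^n$. By \eqref{eq:kernel}, $T_gf=Xf$.
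\end{proof}

\section{The counterexample to the converse}
The $m$th group of packets in $h$ links the kernel $k_{m^2}$ to each of the kernels $k_{m^2+2r}$ with $1\le r\le m$. We test $T_hk_{m^2}$ against their sum.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(ii)}]
By Lemma~\ref{lem:sum} and \eqref{eq:heat},
\[
 h^{(1/4)}(z)=\sum_{m\ge1}m^{-1/4}\sum_{r=1}^m e^{-|z-(m^2+r)|^2/2}\cos(2ry).
\]
The centers are distinct integers, so \eqref{eq:theta} bounds the part with $m\ge M$ by $CM^{-1/4}$, uniformly in $z$. The partial sums belong to $C_0(\C^n)$, and hence so does $h^{(1/4)}$.

Let $1\le r\le m$, and apply \eqref{eq:matrix} with $q=m^2+r$ and $s=r$ to each packet of $h$, as Lemma~\ref{lem:sum} allows. All the contributions are positive. Keeping only that of $\varphi_{m^2+r,\,2r}$, we get
\[
 (T_hk_{m^2},k_{m^2+2r})\ge\kappa\,m^{-1/4}.
\]
Put $u_m=\sum_{r=1}^mk_{m^2+2r}$. Since $(k_a,k_b)=e^{-(a-b)^2/4}$ for real $a$ and $b$, we have $\|u_m\|^2=\sum_{r,r'=1}^m e^{-(r-r')^2}\le Cm$. By Cauchy--Schwarz,
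\[
 \|T_hk_{m^2}\|\ge\frac{(T_hk_{m^2},u_m)}{\|u_m\|}\ge\frac{\kappa\,m^{3/4}}{\sqrt{Cm}}\longrightarrow\infty .
\]
The $k_{m^2}$ are unit vectors in the domain of $T_h$, so no extension of $T_h$ is bounded.
\end{proof}

\subsection*{A bounded endpoint heat transform without decay}
As in~\cite{Looi}, the last example is the first one with its growing coefficients removed.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(iii)}]
The proof of (i), with the factors $m$ omitted, shows that $\sum_mT_{\psi_{2^m}}$ is a self-adjoint Hilbert--Schmidt extension of $T_{g_0}$ and that
\[
 g_0^{(1/4)}(z)=\sum_{m\ge1}e^{-|z-4^m|^2/2}(\cos y)^{2^m}.
\]
This function is nonnegative, it is bounded by \eqref{eq:theta}, and it is at least $1$ at every point $z=4^m$.
\end{proof}

\end{document}
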